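\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\Pp}{\mathbb{P}}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{define}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Asynchronous Compute-and-Forward\\ with a Random Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Compute-and-forward is considered for Gaussian networks with bounded integer delays that the transmitters do not know. Wang, Huang, and Narayanan proved that such delays cost nothing in computation rate. Their proof uses interleaving, cyclic prefixes, and quasi-cyclic codes to reach the synchronous theorem of Nazer and Gastpar, which in turn requires good nested lattices. A short proof from first principles is given here. Each source sends a point of a ball which a common random filter maps to its zero-padded, dithered message. Since filters commute with delays, the relay can use the padding as parity checks and then read its function from the filter output. The analysis needs only a volume count, Chebyshev's inequality, and the union bound. It proves the synchronous case at the same time.
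\end{abstract}

\section{Introduction}

In compute-and-forward \cite{NG}, a relay decodes a linear combination of messages from a noisy superposition of codewords. When the codewords arrive with different delays, their combination need not belong to the code. Convolutional codes \cite{WFL,YL} and cyclic codes \cite{WZY,OE12} have been used to restore closure under shifts. The information-theoretic question was settled by Wang, Huang, and Narayanan \cite[Theorem~10]{WHN}: the synchronous computation rate remains achievable under bounded integer delays.

Their proof has two layers. The first concatenates many copies of a systematic lattice code, interleaves them, freezes some symbols, and inserts cyclic prefixes, so that the relay faces a collection of synchronous problems. The second solves these problems by invoking \cite{NG}, and hence the nested lattices of Erez and Zamir \cite{EZ}. Later work offers alternatives for the second layer. Simpler existence proofs for nested lattice codes appear in \cite{OE16,QFH}. Lim \textit{et al.} \cite{Lim} obtain the synchronous rate from joint typicality, a Markov lemma for linear codes, and a quantization argument. With any of these, the first layer is still needed to handle delays.

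In this paper, we replace both layers by one elementary argument. We place the message in the syndrome of the transmitted word, and we form that syndrome by \textit{convolution} with a random sequence. Delaying the word then just delays its syndrome. The syndromes of distinct words also collide no more often than under a fully random parity-check matrix, and this is all the randomness that the analysis requires. Asynchronism enters through a single identity, \eqref{eqn:key}, and no coding theorem is assumed.

The ingredients are known. Using a message followed by zeros as the syndrome of a short integer vector is the encoding of di Pietro, Z\'emor, and Boutros \cite{PZB} for the point-to-point channel. Muramatsu \cite{Mur} draws a codeword at random subject to linear constraints that carry the message. Computing with a shared parity-check matrix goes back to K\"orner and Marton \cite{KM}, and was combined with shaping in \cite{PP,Lim}. Our comparison of the encoder with an experiment in which the codewords are drawn first is in the spirit of \cite{YAG}. The hashing property of convolution is classical \cite{MNT}, and the receiver scaling comes from \cite{EZ,NG}. The contribution here is to use the shift invariance of this hash for compute-and-forward, together with the short proof that results.

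\subsection{Organization}
Section~\ref{sec:prelim} proves two standard lemmas. Section~\ref{sec:scheme} gives the model, the scheme, and the theorem, and Section~\ref{sec:conclude} offers closing remarks. The error analysis is in the Appendix.

\subsection{Notation}
We write $[i:j]=\{i,\ldots,j\}$. A vector of length $N$ is indexed by $[1:N]$ unless another interval is specified, and every vector is extended by zeros to a sequence on $\mbb{Z}$. The delay operator is $(T^\tau\mb{x})[n]=x[n-\tau]$. For a sequence $\mb{r}$ over the prime field $\mbb{F}_p$ and an integer vector $\mb{c}$, we set $(\mb{r}*\mb{c})[j]=\sum_n c[n]r[j-n]\in\mbb{F}_p$. Logarithms are to base $2$, and $\log^+=\max(\log,0)$.

\section{Preliminaries}\label{sec:prelim}

The first lemma is the hashing property of convolution \cite{MNT}. The second is the usual count of integer points in a ball; see, e.g., \cite{PZB}.

\begin{lemma}\label{lma:filter}
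Let $r[j]$, $j\in\mbb{Z}$, be independent and uniform on $\mbb{F}_p$. If the integer vector $\mb{c}$ is nonzero modulo $p$, then the entries of $\mb{r}*\mb{c}$ are independent and uniform on $\mbb{F}_p$.
\end{lemma}
\begin{IEEEproof}
Let $i$ be the least index with $c[i]\not\equiv0\pmod p$. Then
$(\mb{r}*\mb{c})[j]=c[i]r[j-i]+\sum_{n>i}c[n]r[j-n]$.
The tap $r[j-i]$ affects neither the last sum nor any earlier entry of $\mb{r}*\mb{c}$. Each entry is therefore uniform given the earlier ones.
\end{IEEEproof}

\begin{lemma}\label{lma:count}
Let $\rho\geq\delta>0$, and let $V$ be the volume of a ball of radius $\sqrt N/\delta$ in $\mbb{R}^N$. For every $\mb{y}\in\mbb{R}^N$,
\[
V(\rho-\delta)^N\leq\bigl|\{\mb{c}\in\mbb{Z}^N:\|\delta\mb{c}-\mb{y}\|\leq\rho\sqrt N\}\bigr|\leq V(\rho+\delta)^N .
\]
\end{lemma}
\begin{IEEEproof}
We are counting the integer points of a ball of radius $\rho\sqrt N/\delta$. Center a unit cube at each of them. A unit cube has diameter $\sqrt N$, so the union lies between the concentric balls of radii $\rho\sqrt N/\delta\pm\sqrt N$. Compare volumes.
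\end{IEEEproof}

\section{Proposed Scheme for Asynchronous Compute-and-Forward}\label{sec:scheme}

\subsection{Problem Statement}
We use the frame-level model of \cite{WHN}, with any numbers $S$ of sources and $M$ of relays. Source $s$ maps a message $\mb{w}_s\in\mbb{F}_p^K$ to a signal $\mb{x}_s\in\mbb{R}^N$ with $\|\mb{x}_s\|^2\leq NP$. The messages are independent and uniform. Relay $m$ observes
\begin{equation}
\mb{y}_m=\sum_{s=1}^S h_{ms}T^{\tau_{ms}}\mb{x}_s+\mb{z}_m\in\mbb{R}^{N+D},
\end{equation}
where $\mb{z}_m$ has independent $\mc{N}(0,1)$ entries and $\tau_{ms}\in[0:D]$. Each relay knows its own gains and delays. Of the delays, the sources know only the fixed bound $D$, called $D_{max}$ in \cite{WHN}. Given coefficients $\mb{a}_m\in\mbb{Z}^S$, relay $m$ wants the asynchronous function
\begin{equation}\label{eqn:function}
\mb{f}_m\defeq\sum_{s=1}^S a_{ms}T^{\tau_{ms}}\mb{w}_s\in\mbb{F}_p^{K+D}.
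\end{equation}
In the complex model, the signals and gains are complex and the noise entries are $\mc{CN}(0,1)$.

\begin{define}[Achievable computation rate]
A rate $R$ per real dimension is achievable if, for every $\varepsilon>0$, there are $p,K,N$ and deterministic encoders and decoders with the following properties. First, $K\log p/(N+D)\geq R-\varepsilon$, where the denominator is doubled in the complex model. Second, for every delay profile, the probability that some relay $m$ fails to output $\mb{f}_m$ is at most $\varepsilon$.
\end{define}

\subsection{Using a Random Filter for Frame-Level Asynchronism}
We describe the scheme for the real model. Its parameters $\delta,\sigma,\alpha_m$ and $\ell$ are chosen in the Appendix. Define a syndrome window and, at its right end, a window of $\ell$ parity checks:
\[
I\defeq[1-D:K+D+\ell],\qquad J\defeq[K+D+1:K+D+\ell].
\]
Draw a filter $\mb{r}$ as in Lemma~\ref{lma:filter} and independent uniform dithers $\mb{u}_1,\ldots,\mb{u}_S\in\mbb{F}_p^I$. These are part of the code and are known to all nodes. Only finitely many taps of $\mb{r}$ are used.

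\textit{Encoding.} Let $\mc{B}\defeq\{\mb{c}\in\mbb{Z}^N:\|\delta\mb{c}\|^2\leq NP\}$. For each source $s$ and each message $\mb{w}_s$, independently draw a codeword $\mb{c}_s$ uniformly from the bin
\begin{equation}
\mc{B}_s(\mb{w}_s)\defeq\{\mb{c}\in\mc{B}:\ \mb{r}*\mb{c}=\mb{w}_s+\mb{u}_s\text{ on }I\},
\end{equation}
taking $\mb{c}_s=\mb{0}$ if the bin is empty. The source sends $\mb{x}_s=\delta\mb{c}_s$, which always meets the power constraint.

\textit{Decoding.} Fix a relay and drop the subscript $m$. Put
\[
\mb{v}\defeq\sum_s a_sT^{\tau_s}\mb{c}_s\in\mbb{Z}^{N+D},\qquad \mb{u}\defeq\sum_s a_sT^{\tau_s}\mb{u}_s .
\]
If $j\in[1:K+D+\ell]$, then $j-\tau_s\in I$ for every $s$. So, when the $S$ bins in use are nonempty,
\begin{equation}\label{eqn:key}
\mb{r}*\mb{v}=\sum_s a_sT^{\tau_s}(\mb{r}*\mb{c}_s)=\mb{f}+\mb{u}\qquad\text{on }[1:K+D+\ell].
\end{equation}
The relay knows $\mb{u}$, and $\mb{f}$ vanishes on $J$. It therefore searches the list
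\[
\mc{L}\defeq\{\mb{v}'\in\mbb{Z}^{N+D}:\|\delta\mb{v}'-\alpha\mb{y}\|\leq(\sigma+\delta)\sqrt N\}
\]
for a vector $\hat{\mb{v}}$ with $\mb{r}*\hat{\mb{v}}=\mb{u}$ on $J$. If there is exactly one, it outputs $\mb{r}*\hat{\mb{v}}-\mb{u}$ on $[1:K+D]$. Otherwise it declares an error.

This scheme yields the following result, which is Theorem~10 of \cite{WHN}.

\begin{theorem}\label{thm:main}
In the real or complex model with delays $\tau_{ms}\in[0:D]$, relay $m$ achieves the computation rate
\begin{equation}
\mc{R}(\mb{h}_m,\mb{a}_m)=\frac12\log^+\left(\left(\|\mb{a}_m\|^2-\frac{P|\mb{h}_m^H\mb{a}_m|^2}{1+P\|\mb{h}_m\|^2}\right)^{-1}\right)
\end{equation}
per real dimension. The $M$ relays simultaneously achieve $\min_m\mc{R}(\mb{h}_m,\mb{a}_m)$.
\end{theorem}
\begin{IEEEproof}
The first claim is the case $M=1$ of the second, which is proved in Appendix~\ref{apx:proof}.
\end{IEEEproof}

\begin{remark}
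In \cite{WHN}, the relay's function is written as a combination of circularly shifted codewords of a systematic quasi-cyclic code. It can be read from \eqref{eqn:function}. Indeed, let $\mb{w}_s$ list the systematic sub-blocks of source $s$ one after another. Each ends in at least $D$ frozen zeros, so rotating every sub-block by $\tau\leq D$ is the same as applying $T^\tau$ to $\mb{w}_s$. Hence $\mb{f}_m$ gives the systematic part of the combination, which determines the rest. The frozen zeros do no harm, because the proof below works for any prescribed distribution of the messages.
\end{remark}

\begin{remark}
As polynomials in $\zeta$, \eqref{eqn:function} reads $F_m(\zeta)=\sum_s a_{ms}\zeta^{\tau_{ms}}W_s(\zeta)$. A central destination thus recovers all messages whenever the matrix $(a_{ms}\zeta^{\tau_{ms}})$ has rank $S$ over $\mbb{F}_p(\zeta)$. This is the condition in \cite{WHN}, so the gains from delays found there are retained.
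\end{remark}

\subsection{Advantages and Disadvantages}
\textit{\textbf{Advantages}}:
\begin{itemize}
\item There is no reduction to the synchronous channel. The interleaver, cyclic prefixes, systematic form, and two-stage limit of \cite{WHN} are not needed. The proof for general $D$ has the same steps as the proof for $D=0$.
\item No lattice has to be shown good for covering, quantization, or coding, and no typicality or Markov lemma is used. Even the volume of a ball is never evaluated, since it cancels.
\end{itemize}

\textit{\textbf{Disadvantages}}:
\begin{itemize}
\item Encoding and decoding are by exhaustive search. The codes are not quasi-cyclic, and they do not replace the practical LDPC designs of \cite{WHN}.
\item As in \cite{WHN}, the field size tends to infinity.
\end{itemize}

\section{Concluding Remarks and Future Work}\label{sec:conclude}
The asynchronous computation rate of \cite{WHN} has been derived from two properties of a random filter: it commutes with delays, and it is a universal hash. A natural next question is whether structured filters can keep enough of the second property while allowing efficient encoding and decoding.

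\appendices
\section{Proof of Theorem~\ref{thm:main}}\label{apx:proof}

\textit{1) Parameters.} It suffices to achieve every $R$ with $0<R<\min_m\mc{R}(\mb{h}_m,\mb{a}_m)$. Take $\alpha_m=P\mb{h}_m^H\mb{a}_m/(1+P\|\mb{h}_m\|^2)$. Expanding the square gives
\[
\sigma_m^2\defeq|\alpha_m|^2+P\|\alpha_m\mb{h}_m-\mb{a}_m\|^2
=P\left(\|\mb{a}_m\|^2-\frac{P|\mb{h}_m^H\mb{a}_m|^2}{1+P\|\mb{h}_m\|^2}\right).
\]
Hence $\sigma\defeq\max_m\sigma_m<2^{-R}\sqrt P$, and we can fix $\delta>0$ with
\[
\beta\defeq\frac{\sqrt P-\delta}{\sigma+2\delta}>2^R .
\]
Let $p\to\infty$ through the primes, with $N=2p$ and $K=\lceil(N+D)R/\log p\rceil$. The rate is then at least $R$.

The sets $\mc{B}$ and $\mc{L}$ have diameter $O(\sqrt N)$, which is less than $p$ for large $p$. Within either set, distinct points are therefore distinct modulo $p$, and each coordinate takes at most $p$ values. Applying Lemma~\ref{lma:count} to $\mc{B}$ and to the first $N$ coordinates of $\mc{L}$ gives
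\[
|\mc{B}|\geq V(\sqrt P-\delta)^N,\qquad |\mc{L}|\leq Q\defeq p^DV(\sigma+2\delta)^N .
\]
The same lemma with $\mb{y}=\mb{0}$ shows $Q\geq1$. Let $\ell$ be the positive integer with $pQ\leq p^\ell<p^2Q$. Since $|I|=K+2D+\ell$ and $p^K\leq p\,2^{(N+D)R}$,
\begin{equation}\label{eqn:mu}
\mu\defeq\frac{|\mc{B}|}{p^{|I|}}\geq\frac{\beta^N}{2^{(N+D)R}\,p^{3D+3}}\longrightarrow\infty .
\end{equation}

\textit{2) Encoding.} Fix the messages, a relay, and its delays, and write $\mc{B}_s=\mc{B}_s(\mb{w}_s)$. Because $\mb{u}_s$ is uniform, each $\mb{c}\in\mc{B}$ lies in $\mc{B}_s$ with probability $p^{-|I|}$, whatever $\mb{r}$ is. Two distinct points $\mb{c},\mb{c}'$ both lie in $\mc{B}_s$ exactly when $\mb{c}$ does and $\mb{r}*(\mb{c}-\mb{c}')$ vanishes on $I$. By Lemma~\ref{lma:filter}, this has probability $p^{-2|I|}$. So $|\mc{B}_s|$ has mean $\mu$ and variance at most $\mu$, and Chebyshev's inequality gives
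\begin{equation}\label{eqn:bin}
\Pp(|\mc{B}_s|<\mu/2)\leq4/\mu .
\end{equation}
Also, for every $\mb{c}\in\mc{B}$,
\begin{equation}\label{eqn:dom}
\Pp\bigl(\mb{c}_s=\mb{c},\ |\mc{B}_s|\geq\mu/2\bigm|\mb{r}\bigr)\leq p^{-|I|}\cdot\frac2\mu=\frac2{|\mc{B}|}.
\end{equation}

By \eqref{eqn:key}, if the bins are nonempty, the relay can fail only on one of the events
\begin{align*}
\mc{E}_1&\defeq\{\mb{v}\notin\mc{L}\},\\
\mc{E}_2&\defeq\{\mb{v}\in\mc{L},\text{ and }\mb{r}*(\mb{v}'-\mb{v})\text{ vanishes on $J$ for some }\mb{v}'\in\mc{L}\setminus\{\mb{v}\}\}.
\end{align*}
These events depend only on $(\mb{r},\mb{c}_1,\ldots,\mb{c}_S,\mb{z})$. Let $\Pp'$ be the law under which these variables are independent, each $\mb{c}_s$ is uniform on $\mc{B}$, and $\mb{r},\mb{z}$ keep their distributions. In the actual scheme, the pairs $(\mb{u}_s,\mb{c}_s)$ are independent given $\mb{r}$, so the bounds \eqref{eqn:dom} multiply. Together with \eqref{eqn:bin}, this gives
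\begin{equation}\label{eqn:error}
\Pp(\text{the relay fails})\leq\frac{4S}{\mu}+2^S\bigl(\Pp'(\mc{E}_1)+\Pp'(\mc{E}_2)\bigr).
\end{equation}

\textit{3) Decoding.} Under $\Pp'$, the filter is independent of $(\mb{v},\mc{L})$. Lemma~\ref{lma:filter} and the union bound give
\[
\Pp'(\mc{E}_2)\leq Qp^{-\ell}\leq1/p .
\]
For $\mc{E}_1$, expand the squared norm of
\begin{equation}\label{eqn:noise}
\alpha\mb{y}-\delta\mb{v}=\alpha\mb{z}+\sum_s(\alpha h_s-a_s)T^{\tau_s}\mb{x}_s .
\end{equation}
The diagonal terms sum to at most $|\alpha|^2\|\mb{z}\|^2+NP\|\alpha\mb{h}-\mb{a}\|^2$, and $\|\mb{z}\|^2/N\to1$ in probability. Each cross term has the form $\langle\mb{x}_s,\mb{e}\rangle$, where $\mb{e}$ is a scaled, shifted, and truncated copy of $\mb{z}$ or of another source's signal. Under $\Pp'$, the vector $\mb{e}$ is independent of $\mb{x}_s$, and $\mbb{E}'\|\mb{e}\|^2=O(N)$. Since $\mc{B}$ is invariant under sign changes and permutations of the coordinates, the entries of $\mb{x}_s$ have mean zero, are uncorrelated, and have variance at most $P$. Thus
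\[
\mbb{E}'\langle\mb{x}_s,\mb{e}\rangle^2\leq P\,\mbb{E}'\|\mb{e}\|^2=O(N).
\]
By Chebyshev's inequality, each cross term divided by $N$ tends to $0$ in probability. So $\|\alpha\mb{y}-\delta\mb{v}\|^2/N$ is at most $\sigma^2$ plus a term that tends to $0$ in probability, and $\Pp'(\mc{E}_1)\to0$.

\textit{4) Fixing the code.} The right side of \eqref{eqn:error} does not depend on the messages, and it tends to $0$ by \eqref{eqn:mu} and Step~3. Average the failure probability over the messages, and sum it over the $M$ relays and the $(D+1)^S$ delay vectors of each relay. The expectation of this sum over the random code tends to $0$. For large $p$, some choice of filter, dithers, and codewords therefore makes the sum at most $\varepsilon$. This one deterministic code serves all relays under all delay profiles, which proves the real case.

\textit{5) Complex channels.} Use $N/2$ complex symbols, multiply the signals and noise by $\sqrt2$, and list real and imaginary parts alternately. We obtain real vectors with $\|\mb{x}_s\|^2\leq NP$, noise entries $\mc{N}(0,1)$, and delays in $[0:2D]$. The only difference from the real model is that a complex scalar $g$ now acts as $|g|$ times an orthogonal map. This matters only in \eqref{eqn:noise}, where the diagonal terms keep the same bound and the cross terms keep the same form, with $\mb{e}$ also rotated. Steps 1--4 thus apply with $2D$ in place of $D$. \hfill$\blacksquare$

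\end{document}
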